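\documentclass[11pt]{article}
\usepackage{latexsym,amssymb}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\les}{\lesssim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{Necessary and sufficient conditions for the Schr\"odinger
dispersive estimate in dimensions $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We characterize the bounded, sufficiently decaying real potentials $V$ for
which $-\Delta+V$ satisfies the $L^1\to L^\infty$ dispersive estimate, zero
energy being regular. For $n=4,5$ the estimate holds if and only if one
explicit oscillatory integral, linear in $V$, is bounded. For $n\ge6$ it is
equivalent to a polynomial condition of degree at most $(n-1)/2$, and no
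linear condition can replace this one: the estimate may hold for two small
continuous potentials and fail for their sum.
\end{abstract}

\section{Introduction and statement of results}

Let $n\ge4$, and consider a real measurable function $V$ on $\R^n$ such that
$$|V(x)|\le C\langle x\rangle^{-\delta},\qquad \delta>(3n+5)/2.\eqno{(1.1)}$$
No smoothness is assumed. Put $G_0=-\Delta$, $G=G_0+V$, and let $P_{ac}$ be the
projection onto the absolutely continuous subspace of $G$. We call $V$
{\it regular} if $G$ has no eigenvalue and no resonance at zero, and
{\it dispersive} if
$$\left\|e^{-itG}P_{ac}\right\|_{L^1\to L^\infty}\le Ct^{-n/2},\quad\forall t>0.
\eqno{(1.2)}$$
Negative times follow by complex conjugation. Our aim is to decide which
regular potentials are dispersive. With $\rho=|x-z|+|z-y|$, set
$${\cal E}V(t,x,y)=t^{-(n-3)/2}\int_{\R^n}e^{i\rho^2/4t}\,
\frac{\rho^{n-2}\,V(z)}{\left(|x-z|\,|z-y|\right)^{(n-1)/2}}\,dz.$$

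\begin{Theorem}
Let $n=4$ or $5$. A regular potential satisfying (1.1) is dispersive if and
only if
$$\sup_{t>0,\ x,y\in\R^n}|{\cal E}V(t,x,y)|<\infty.\eqno{(1.3)}$$
\end{Theorem}

To treat all dimensions, introduce the Duhamel iterates
$$F_0(t)=e^{-itG_0},\qquad F_j(t)=-i\int_0^tF_0(t-s)VF_{j-1}(s)\,ds,$$
and let $d=1$ if $n=4,5$, and $d=\lfloor(n-1)/2\rfloor$ if $n\ge6$.

\begin{Theorem}
If $V$ satisfies (1.1) and is regular, then
$$\Big\|e^{-itG}P_{ac}-\sum_{j=0}^dF_j(t)\Big\|_{L^1\to L^\infty}\le Ct^{-n/2},
\quad\forall t>0.\eqno{(1.4)}$$
Thus $V$ is dispersive if and only if
$\|F_1(t)+\dots+F_d(t)\|_{L^1\to L^\infty}=O(t^{-n/2})$. Moreover, every $V$
satisfying (1.1) falls under one of the following cases.

(i) Each of $F_1,\dots,F_d$ has $L^1\to L^\infty$ norm $O(t^{-n/2})$, and $gV$
is dispersive for every $g\in\R$ for which it is regular.

(ii) There are at most $d-1$ real numbers $g\ne0$ for which $gV$ is regular and
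dispersive.
\end{Theorem}

Condition (1.3) defines a vector space. From dimension six on, no vector space
describes the dispersive potentials, even the small ones.

\begin{Theorem}
Let $n\ge6$. There exist real continuous functions $V_1,V_2$, supported in the
unit ball and with arbitrarily small supremum norms, such that $V_1$, $V_2$ and
$V_1+V_2$ are regular, $V_1$ and $V_2$ are dispersive, and $V_1+V_2$ is not.
\end{Theorem}

The same dimension is the threshold for the square well.

\begin{corol}
If $n=4,5$, every regular, bounded, compactly supported $V$ whose gradient is a
measure with $|\nabla V|(B(z,r))\le Cr^{n-1}$ for all $z,r$ is dispersive. If
$n\ge6$, the characteristic function of a ball falls under case (ii) of Theorem
1.2.
\end{corol}

{\bf Remark 1.} For regular $V$, bounded energies cause no loss, by \cite{MV}
and \cite{V}. So (1.2) is equivalent to the high frequency estimate singled out
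as the goal in Remark 1 of \cite{V}.

{\bf Remark 2.} The first part of Corollary 1.4 includes piecewise Lipschitz
potentials with jumps across Lipschitz hypersurfaces. The characteristic
function of a ball satisfies none of the sufficient conditions recalled below.

{\bf Remark 3.} The degree $d$ is optimal for $n\le6$, by Theorem 1.3. We do not
know the optimal degree for $n\ge7$, nor whether the exceptional values of $g$
allowed in (ii) occur. The lower bound on $\delta$ is inherited from \cite{GV}
and is not claimed to be sharp.

In dimensions $n\le3$ the estimate (1.2) needs no smoothness of $V$; see
\cite{GS}, \cite{RS}, \cite{S}. For $n\ge4$, and under suitable decay
assumptions, it was proved by Journ\'e, Soffer and Sogge \cite{JSS} when
$\widehat V\in L^1$. It follows from the work of Yajima \cite{Y} and of Finco
and Yajima \cite{FY} when the Fourier transform of a weighted version of $V$
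lies in $L^{(n-1)/(n-2)}$. Goldberg and Visan \cite{GV} showed that it can fail
for $V\in C^\alpha$, $\alpha<(n-3)/2$, because of focusing by ellipsoids, and
Vodev \cite{V} proved it for bounded potentials with a loss of $(n-3)/2$
derivatives. Cardoso, Cuevas and Vodev obtained (1.2) for $n=4,5$ and
$\alpha>(n-3)/2$ in \cite{CCV1}, and Erdo\u gan and Green \cite{EG} reached
$\alpha=(n-3)/2$ for $n=5,7$. These conditions are only sufficient. The gap
between such conditions and the counterexample is pointed out in \cite{GV}, and
the problem of finding the largest class of bounded dispersive potentials is
posed in \cite{CCV2}.

Two earlier results are close to Theorem 1.2. Goldberg and Visan \cite{GV}
reduced (1.2) to about $2n^2$ iterates, and we use their theorem. Cardoso and
Vodev \cite{CV} (see also Proposition 2.2 of \cite{CCV2}) bounded a modified
$j$th iterate at frequency $\lambda$ by $\lambda^{n/2-j}t^{-n/2}$. For $j=2$
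this bound is not summable over dyadic $\lambda$ when $n=4$, and it grows when
$n=5$. We remove the first difficulty by organizing the iterates according to
the length of the scattering path, which determines the frequency. We remove the
second by means of H\"ormander's $L^2$ theorem, applied to the square of that
length. For Theorem 1.3 we take two random potentials. Neither of them focuses
waves, but they are correlated so that the second one refocuses a plane wave
scattered by the first.

\section{Preliminary estimates}

We write $A\les B$ for $A\le CB$, where $C$ may depend on $n$, $j$ and on the
number of derivatives involved. The outgoing free resolvent $R_0^+(\mu)$ at
energy $\mu^2$, $\mu>0$, has kernel $g_\mu(|x-y|)$, and the incoming one,
$R_0^-(\mu)$, has the conjugate kernel. The standard properties of Hankel
functions give
$$g_\mu(r)=r^{2-n}e^{i\mu r}a(\mu r),\qquad
|a^{(l)}(\sigma)|\les\sigma^{-l}\langle\sigma\rangle^{(n-3)/2},\qquad
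{\rm Im}\,g_\mu(r)=\mu^{n-2}J(\mu r),\eqno{(2.1)}$$
with $J\in C^\infty(\R)$, and $a(\sigma)=c\sigma^{(n-3)/2}(1+O(1/\sigma))$ as
$\sigma\to\infty$, with $c\ne0$.

Let $F_j(t;V_1,\dots,V_j)$ be the multilinear version of $F_j(t)$, in which
$V_1$ acts first. Its norm on $L^2$ is at most $t^j\prod\|V_i\|_{L^\infty}$.
Inverting the Laplace transform in $t$ gives, in the weak sense,
$$F_j(t;V_1,\dots,V_j)=\frac{(-1)^j}{\pi i}\int_0^\infty e^{-it\mu^2}
\left(R_0^+V_jR_0^+\cdots V_1R_0^+-R_0^-V_jR_0^-\cdots V_1R_0^-\right)
\mu\,d\mu.\eqno{(2.2)}$$
Put $z_0=y$, $z_{j+1}=x$, and call $r_i=|z_{i+1}-z_i|$, $0\le i\le j$, the
{\it edges}. For bounded compactly supported $V_i$ the kernel of (2.2) is
$$(-1)^j\int k_t(r)\prod_{i=1}^jV_i(z_i)\,dz,\qquad
k_t(r)=\frac2\pi\int_0^\infty e^{-it\mu^2}\,{\rm Im}\prod_{i=0}^jg_\mu(r_i)\,
\mu\,d\mu.\eqno{(2.3)}$$
The last integral is defined by a smooth dyadic decomposition in $\mu$; the
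bounds below justify the exchange of integrals. Set
$$L=\sum_{i=0}^jr_i,\qquad\kappa=\sum_{l=0}^j\ \prod_{i\ne l}r_i^{2-n},$$
and fix $\psi\in C_0^\infty((0,\infty))$ equal to $1$ on $[1/8,2j+2]$.

\begin{prop}
Let $R/2\le\max r_i\le2R$ and $\lambda=R/t$. If $R^2<t$, then
$|k_t|\les t^{-n/2}\kappa$. If $R^2\ge t$, then
$$k_t=m_{t,R}+O(t^{-n/2}\kappa),\qquad
m_{t,R}=\frac1{\pi i}\int e^{-it\mu^2}\psi(\mu/\lambda)\prod_{i=0}^jg_\mu(r_i)\,
\mu\,d\mu.\eqno{(2.4)}$$
In this case let $r_{i_*}\ge R/2$,
$\gamma_i=r_i^{2-n}\langle\lambda r_i\rangle^{(n-3)/2}$ and
$\Gamma=\prod_{i\ne i_*}\gamma_i$. Then $m_{t,R}=t^{-n/2}e^{iL^2/4t}A$, where
$$|(r\partial_r)^\alpha A|\les\Gamma,\eqno{(2.5)}$$
$$A=c\,t^{(n-1)/2}\nu\prod_{i=0}^jr_i^{2-n}a(\nu r_i)+O(\Gamma t/R^2),
\qquad\nu=L/2t,\quad c\ne0.\eqno{(2.6)}$$
\end{prop}

{\it Proof.} When $R^2\ge t$, first remove the part of (2.3) with cutoff
$\psi(\mu/\lambda)$. Cut what is left into dyadic pieces $\mu\sim\Lambda$. We
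claim that each piece is $O(\Lambda^n\langle t\Lambda^2\rangle^{-n}\kappa)$.
The sum of these bounds is $O(t^{-n/2}\kappa)$.

Suppose $\Lambda R\le C$, with $C$ a large constant. We use the identity
$${\rm Im}\prod_ig_\mu(r_i)=\sum_l\ \prod_{i<l}\overline{g_\mu(r_i)}\cdot
{\rm Im}\,g_\mu(r_l)\cdot\prod_{i>l}g_\mu(r_i).$$
By (2.1), the $q$th derivative in $\mu$ of this function is
$O(\Lambda^{n-2-q}\kappa)$. Integrating by parts against $e^{-it\mu^2}$ proves
the claim.

Suppose $\Lambda R\ge C$. Treat the product and its conjugate separately. The
phases are $\pm\mu L-t\mu^2$. On the pieces under consideration either
$\mu\le L/4t$ or $\mu\ge L/t$, so the derivatives of the phases have size
$\gtrsim R+t\Lambda$. The amplitudes are symbols of size
$\Lambda^{n-1}\kappa(\Lambda R)^{C_j}$. Each integration by parts gains
$(\Lambda R+t\Lambda^2)^{-1}$, and the claim follows. The same argument applies
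to the conjugate product in the part that we removed. This proves the first
assertion and (2.4).

Next, with $b(\mu,r)=\psi(\mu/\lambda)\mu\prod r_i^{2-n}a(\mu r_i)$, we have
$$m_{t,R}=\frac{e^{iL^2/4t}}{\pi i}\int e^{-it\eta^2}b(\nu+\eta,r)\,d\eta.$$
The function $b$ and its derivatives with respect to $\lambda\partial_\mu$ and
$r_i\partial_{r_i}$ are $O(\lambda\gamma_{i_*}\Gamma)=O(t^{-(n-1)/2}\Gamma)$,
and $r_i\partial_{r_i}\nu=O(\lambda)$. Van der Corput's lemma gives (2.5).
Stationary phase, with the large parameter $t\lambda^2=R^2/t$, gives (2.6).
\eproof

Removing one edge leaves two chains, attached to $x$ and to $y$. Integrating from
their free ends, as in \cite{RS}, we get, for $h\ge0$ and any $l$,
$$\int\prod_{i\ne l}h(r_i)\prod_{i=1}^j|V_i(z_i)|\,dz\le
\prod_{i=1}^j\ \sup_w\int h(|z-w|)|V_i(z)|\,dz.\eqno{(2.7)}$$
Two classical bounds for oscillatory integrals will be used in the following
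form.

\begin{lemma}
(a) If $b\in C_0^\infty(\R)$ and $|b^{(q)}|\le\ell^q$ for $q=0,1,2$, then for
all real $L_0$
$$\Big|\int e^{i\mu L_0-it\mu^2}b(\mu)\,d\mu\Big|\les t^{-1/2}+\ell/t.$$

(b) Let $Q$ be a unit cube in $\R^n$, $\Phi\in C^\infty(Q\times Q)$ real, and
$b\in C_0^\infty(Q\times Q)$. Assume that all derivatives of $b$, and all
$\partial_z^\alpha\partial_w^\beta\Phi$ with $\alpha,\beta\ne0$, are $O(1)$.
Assume also that at each point $n-1$ singular values of
$\partial_z\partial_w\Phi$ are $\gtrsim1$. Then the operator with kernel
$e^{i\Lambda\Phi}b$ has norm $O(\langle\Lambda\rangle^{-(n-1)/2})$ on $L^2$.
\end{lemma}

{\it Proof.} (a) Let $\Delta=t^{-1/2}+\ell/t$. The region
$|\mu-L_0/2t|\les\Delta$ contributes $O(\Delta)$. Outside it, integrate by parts
twice; each step gains $\Delta/|\mu-L_0/2t|$.

(b) After subtracting a function of $z$ and a function of $w$ from $\Phi$, all
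its derivatives are $O(1)$. By a partition of unity we may suppose that a fixed
minor of order $n-1$ stays away from zero. Freeze the remaining coordinate of
$z$ and of $w$, and apply the theorem of H\"ormander \cite{H}: a phase with
nondegenerate mixed Hessian on $\R^m\times\R^m$ gives an operator of norm
$O(\Lambda^{-m/2})$.
\eproof

\section{$L^1\to L^\infty$ estimates for the Duhamel iterates}

\begin{prop}
Let $j>d$. Let $V_1,\dots,V_j$ satisfy $|V_i|\le1$ and be supported in balls of
radius one with centers $p_i$, and put $D=1+\max|p_i|$. Then
$$\|F_j(t;V_1,\dots,V_j)\|_{L^1\to L^\infty}\les D^{(n-1)/2}t^{-n/2},
\quad\forall t>0.\eqno{(3.1)}$$
\end{prop}

{\it Proof.} Fix $t,x,y$. Choose $\theta\in C_0^\infty((1/2,2))$, $\theta\ge0$,
with $\sum_{R\in2^{\bf Z}}\theta(r/R)=1$ for $r>0$. For a dyadic tuple
${\bf R}=(R_0,\dots,R_j)$ put
$$R=R_{i_*}=\max R_i,\qquad\lambda=R/t,\qquad\ell_i=\min(R_i,1),\qquad
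\ell=\min(R,1).$$
By Proposition 2.1 and (2.7), it suffices to bound the sum, over the tuples with
$R^2\ge t$, of
$$I_{\bf R}=\int m_{t,R}(r)\prod_{i=0}^j\theta(r_i/R_i)\prod_{i=1}^jV_i(z_i)\,dz.$$
Each $r_i$ varies by at most $4$ on the domain of integration. Hence only $O(1)$
values $R_i\ge1$ occur for each $i$, and only $O(1)$ values $R\ge1$. The
condition $j>d$ means that $j\ge n/2$ or $(n,j)=(5,2)$.

\medskip
{\it The case $j\ge n/2$.} Call the edge $i$ {\it long} if $\lambda R_i\ge1$.
The edge $i_*$ is long. If $\lambda\le1$, or if no other edge is long, then
$$\Gamma\les\prod_{i\ne i_*}\left(r_i^{2-n}+r_i^{-(n-1)/2}\right).$$
By (2.5) and (2.7), all such tuples together contribute $O(t^{-n/2})$. So assume
that $\lambda\ge1$ and that at least two edges are long. Then $\lambda\ell\ge1$.
Let $i_1<i_2$ be the first and the last long edge.

Put $p_0=y$, $p_{j+1}=x$. Let $r_i^0=|p_{i+1}-p_i|$ if $R_i>1$, and $r_i^0=0$
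otherwise, so that $r_i-r_i^0=O(\ell_i)$. Let $T_i(\mu)$ be the operator, acting
between consecutive balls, with kernel
$e^{-i\mu r_i^0}g_\mu(r_i)\theta(r_i/R_i)$. For $\mu\sim\lambda$ and $q\le2$,
the kernel of $\ell^{-q}\partial_\mu^qT_i$ is $e^{i\mu r_i}$ times an amplitude
of size $\gamma_i$ which is smooth at the scale $\ell_i$. These operators obey
the following bounds.

If the edge is not long, the norm on every $L^p$ is
$\les R_i^2\le\ell_i/\lambda$.

If it is long, the $L^1\to L^2$ and $L^2\to L^\infty$ norms are
$$\les\gamma_i\ell_i^{n/2}\sim\lambda^{(n-3)/2}\ell_i^{1/2}(\ell_i/R_i)^{(n-1)/2}.$$
To find the $L^2\to L^2$ norm of a long edge, decompose both variables into
cubes of side $c\ell_i$, with $c$ small. Each cube interacts with $O(1)$ others.
The mixed Hessian of $|z-w|$ has $n-1$ singular values equal to $|z-w|^{-1}$.
After rescaling, Lemma 2.2(b) applies with $\Lambda=\lambda\ell_i^2/R_i$, and
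gives the bound $\gamma_i\ell_i^n\Lambda^{-(n-1)/2}\sim\ell_i/\lambda$.

We now follow the chain from $y$ to $x$. We use $L^1$ before the edge $i_1$,
$L^2$ between $i_1$ and $i_2$, and $L^\infty$ after $i_2$. Lemma 2.2(a), with
$L_0=\sum r_i^0$, yields
$$|I_{\bf R}|\les\left(t^{-1/2}+\frac\ell t\right)\lambda^{n-1-j}
(\ell_{i_1}\ell_{i_2})^{1/2}
\left(\frac{\ell_{i_1}\ell_{i_2}}{R_{i_1}R_{i_2}}\right)^{(n-1)/2}
\prod_{i\ne i_1,i_2}\ell_i.\eqno{(3.2)}$$
Since $t=R/\lambda$ and $\lambda\ell\ge1$, we have
$t^{-1/2}+\ell/t\les t^{-1/2}(\lambda\ell)^{1/2}$. Moreover,
$$\frac{\ell_{i_1}\ell_{i_2}}{R_{i_1}R_{i_2}}\les\frac{D\ell}R.$$
This is clear if $R\les D$. Otherwise $i_*$ is $0$ or $j$, hence equal to $i_1$
or $i_2$, and the inequality is again clear. Summing (3.2) over the tuples with a
given $R$, we obtain the bound
$$t^{-1/2}(\lambda\ell)^{1/2}\lambda^{n-1-j}\ell^j(D\ell/R)^{(n-1)/2}
=D^{(n-1)/2}t^{-n/2}\lambda^{n/2-j}\ell^{j+n/2}.$$
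Here $\lambda^{n/2-j}\le1$, and $\ell^{j+n/2}$ is summable over the values of $R$
that occur. This proves (3.1) in the first case.

\medskip
{\it The case $n=5$, $j=2$.} We use the form
$m_{t,R}=t^{-5/2}e^{iL^2/4t}A$. Put $\omega_i=(z_{i+1}-z_i)/r_i$, and
$$u=\nabla_{z_1}L=\omega_0-\omega_1,\qquad v=\nabla_{z_2}L=\omega_1-\omega_2.$$
With $\Pi$ the orthogonal projection onto $\omega_1^\perp$, we have
$$\partial_{z_1}\partial_{z_2}\frac{L^2}{4t}=-\frac L{2tr_1}
\left(\Pi-\vartheta\,u\otimes v\right),\qquad\vartheta=\frac{r_1}L.$$
The matrix $\Pi-\vartheta\,u\otimes v$ has rank at least $4$ for all unit
vectors $\omega_i$ and all $\vartheta\in[0,1]$. This is obvious if
$\vartheta\,u\otimes v=0$. Otherwise
$$u\cdot\omega_1=-|u|^2/2\ne0,\qquad v\cdot\omega_1=|v|^2/2\ne0.$$
If then $\Pi e=\vartheta(v\cdot e)u$, the scalar product with $\omega_1$ shows
that $v\cdot e=0$. So $e$ is parallel to $\omega_1$, and hence $e=0$. By
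compactness, four singular values of the matrix are bounded below uniformly.

Decompose $z_1$ and $z_2$ smoothly into cubes $Q'$ and $Q''$ of sides
$$\ell'=c\min(\ell_0,\ell_1),\qquad\ell''=c\min(\ell_1,\ell_2),$$
and put $\varrho=\ell'\ell''/R_1$, so that $\varrho\le\min R_i$. On each product
of cubes that contributes, $r_i\sim R_i$. Rescale both cubes to unit size. The
terms of $L^2$ that depend on both variables are $r_1^2$, $2r_0r_2$ and
$2(r_0+r_2)r_1$. Their mixed derivatives of every order are
$O(R\ell'\ell''/R_1)$. In view of (2.5), Lemma 2.2(b) applies with
$\Lambda=\lambda\varrho$. Thus the pair $Q',Q''$ contributes
$$\les t^{-5/2}|Q'||Q''|\,\langle\lambda\varrho\rangle^{-2}
\prod_{i\ne i_*}R_i^{-3}\langle\lambda R_i\rangle
\les t^{-5/2}|Q'||Q''|\,\varrho^{-2}\prod_{i\ne i_*}R_i^{-2}.$$
We claim that
$$\varrho^{-2}\prod_{i\ne i_*}R_i^{-2}\les D^2\prod_{i\ne i_*}\ell_i^{-4}.$$
If $i_*=1$, this follows from $\ell'\sim\ell_0$, $\ell''\sim\ell_2$ and
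$R_1\les D$. If $i_*=0$, then $\ell'\sim\ell_1$, and the left side is comparable
to $\ell_1^{-2}\min(\ell_1,\ell_2)^{-2}R_2^{-2}\le(\ell_1\ell_2)^{-4}$. The case
$i_*=2$ is symmetric. Summing over the cubes and the tuples, we get
$$\sum_{\bf R}|I_{\bf R}|\les D^2t^{-5/2}\sum_{l=0}^2\int\prod_{i\ne l}
(1+r_i^{-4})\,dz_1dz_2,$$
where $z_i$ ranges over a ball of bounded radius about $p_i$. Since $|z|^{-4}$ is
locally integrable in $\R^5$, (2.7) completes the proof.
\eproof

\section{Proof of Theorems 1.1 and 1.2}

{\it Proof of Theorem 1.2.} Theorem 4.1 of \cite{GV} states that, for a regular
potential satisfying (1.1) and an integer $m>n^2$, the remainder of the Born
series after the terms $0\le j\le2m+1$ contributes $O(t^{-n/2})$ to the kernel of
$e^{-itG}P_{ac}$ in Stone's formula. By (2.2), this means
$$\Big\|e^{-itG}P_{ac}-\sum_{j=0}^{2m+1}F_j(t)\Big\|_{L^1\to L^\infty}
\le Ct^{-n/2}.$$
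Write $V=\sum V_p$, with $V_p$ supported in a ball of radius one about a point
$p$ of a fixed lattice, and $|V_p|\les\langle p\rangle^{-\delta}$. The
corresponding expansion of $F_j(t)$ converges in the operator norm on $L^2$. For
$j>d$, Proposition 3.1 gives
$$\|F_j(t)\|_{L^1\to L^\infty}\les t^{-n/2}
\Big(\sum_p\langle p\rangle^{(n-1)/2-\delta}\Big)^j\les t^{-n/2}.$$
This proves (1.4).

The iterates for $gV$ are $g^jF_j$. If $gV$ is regular and dispersive for $d$
distinct values $g\ne0$, then $\sum_{j=1}^dg^jF_j(t)=O(t^{-n/2})$ for these
values. Inverting a Vandermonde matrix, we find that each of $F_1,\dots,F_d$ is
$O(t^{-n/2})$. By (1.4) we are then in case (i).
\eproof

{\it Proof of Theorem 1.1.} Here $d=1$. Take $j=1$ in Proposition 2.1, and put
$r=\min(r_0,r_1)$, $R=\max(r_0,r_1)$ and
$$E=t^{-(n-3)/2}L^{n-2}(r_0r_1)^{-(n-1)/2}\sim r^{2-n}(Rr/t)^{(n-3)/2}.$$
We claim that, with a constant $c\ne0$,
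$$t^{n/2}k_t=c\,e^{iL^2/4t}E+O(r^{2-n}).\eqno{(4.1)}$$
If $Rr\le t$, both $t^{n/2}k_t$ and $E$ are $O(r^{2-n})$, by Proposition 2.1. If
$Rr\ge t$, then (2.6) and the asymptotics of $a$ give $A=cE(1+O(t/Rr))$. The
error is $O(r^{2-n}(Rr/t)^{(n-5)/2})$, which is $O(r^{2-n})$ since $n\le5$.

By (4.1) and (2.7), the kernel of $t^{n/2}F_1(t)$ differs from $-c\,{\cal E}V$ by
a bounded function. Since ${\cal E}V$ is continuous in $(x,y)$, the theorem
follows from (1.4).
\eproof

{\it Proof of Corollary 1.4.} Let $n=4,5$. Let $r=\min(|z-x|,|z-y|)$, and let
$\sigma\le r$ be the distance from $z$ to the segment $[x,y]$. Then
$$|\nabla\rho|\ge\sigma/r,\qquad|\nabla^2\rho|\les1/r.$$
Indeed, if $z$ projects onto the segment, the component of $\nabla\rho$ normal to
it is at least $\sigma/r$. If not, $\nabla\rho$ is the sum of two unit vectors
making an acute angle.

Take a smooth Whitney partition of the complement of the segment, with cubes $Q$
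of side $\ell\sim\min(\sigma,1)$. On $Q$ we may estimate trivially, or integrate
by parts once along $\nabla\rho$, using $|\nabla V|(Q)\les\ell^{n-1}$. Since
$(n-3)/2\le1$, the contribution of $Q$ to ${\cal E}V$ is
$$\les(\rho/t)^{(n-3)/2}r^{-(n-1)/2}|Q|\min\Big(1,\frac{tr}{\rho\sigma\ell}\Big)
\les r^{-1}(\sigma\ell)^{-(n-3)/2}|Q|\les\ell^{2-n}|Q|.$$
The power $2-n$ of the distance to a line is locally integrable. So the sum over
the cubes meeting ${\rm supp}\,V$ is bounded uniformly in $t,x,y$, and (1.3)
holds.

Now let $n\ge6$. By translation and scaling we may take the unit ball. For
$u=r^2/t\ge1$, the substitution $\mu=\eta r/t$ in (2.4) gives
$t^{n/2}m_{t,r}(r,r)=r^{2-n}e^{iu}\alpha(u)$, where
$$\alpha(u)=\frac{u^{2-n/2}}{\pi i}\int e^{-iu(\eta-1)^2}\psi(\eta)\,\eta\,
a(u\eta)^2\,d\eta.$$
By stationary phase, $\alpha$ is a symbol of order $(n-3)/2$ with nonzero leading
term. The kernel of $F_1(t)$ is continuous, and repeated integration by parts
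gives, as $t\to0$,
$$t^{n/2}F_1(t)(0,0)=c\,t\int_1^{1/t}e^{iu}\alpha(u)\,du+O(1)
=-ic\,t\,e^{i/t}\alpha(1/t)+O(1+t^{(7-n)/2}),$$
with $c\ne0$. The main term has size $t^{(5-n)/2}$. This excludes case (i).
\eproof

\section{Proof of Theorem 1.3}

Let $B$ be the open unit ball. For complex-valued $V_1,\dots,V_j\in
C_0^\infty(B)$, let $\beta_j(V_1,\dots,V_j)$ be the kernel of
$F_j(t;V_1,\dots,V_j)$ divided by that of $F_0(t)$. We denote by $\|\beta_j\|$
its supremum over $t>0$ and $x,y\in\R^n$. Given a real symmetric $j\times j$
matrix $M$, define, for ${\bf z}\in\R^{nj}$,
$$\Theta(M,{\bf z})=\Big(e^{-i\sum M_{ab}D_a\cdot D_b}\,
V_1\otimes\dots\otimes V_j\Big)({\bf z}),\qquad D_a=-i\nabla_{z_a},$$
and put $w(M)=\det(1+4M^2)^{-n/4}$. Then
$$\beta_j=(-i)^j\int_{0<s_1<\dots<s_j<t}\Theta(M(s),{\bf z}(s))\,ds,\eqno{(5.1)}$$
where
$$z_a(s)=y+\frac{s_a}t(x-y),\qquad M_{ab}(s)=\frac{s_a(t-s_b)}t\quad(a\le b).$$
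For $V_a=e^{ik_a\cdot z}$ this follows by commuting the exponentials through the
free group, which is the device of \cite{JSS}. The general case follows by
Fourier inversion. For the Gaussians $V_a=e^{ik_a\cdot z-|z|^2/2}$, a direct
computation gives, with ${\bf k}=(k_1,\dots,k_j)$,
$$|\Theta(M,{\bf z})|\le w(M)\exp\left(-\frac{|{\bf z}-2M{\bf k}|^2}
{2+8\|M\|^2}\right).\eqno{(5.2)}$$
Each function in $C_0^\infty(B)$ is an absolutely convergent superposition of
such Gaussians.

Let $\tau_a=s_{a+1}-s_a$, $0\le a\le j$, where $s_0=0$, $s_{j+1}=t$. The matrix
$M(s)$ is the covariance of a Brownian bridge, so
$$\langle M^{-1}v,v\rangle=\sum_{a=0}^j(v_{a+1}-v_a)^2/\tau_a,\qquad
v_0=v_{j+1}=0.$$
Omitting the term with the largest $\tau_a$ changes this form by a bounded
factor, and the other $j$ differences are coordinates for $v$. By the min-max
principle, the eigenvalues of $M$ are comparable to the $j$ remaining $\tau_a$.
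Taking these as variables of integration, we get, uniformly in $t>0$ and
$T\ge1$,
$$\int w(M(s))\,ds\les1,\qquad
\int_{{\rm spec}\,M(s)\not\subset[1/T,T]}w(M(s))\,ds\les1/T.\eqno{(5.3)}$$

For $\xi\ne0$ let $e_\xi(z)=e^{i\xi\cdot z}$ and $R_0^+=R_0^+(|\xi|)$, and set
$${\cal Q}(V_1,V_2)=\left(R_0^+V_2R_0^+V_1e_\xi+R_0^+V_1R_0^+V_2e_\xi\right)(x_0).$$
We will use the inequality
$$|{\cal Q}(V_1,V_2)|\le\|\beta_2(V_1,V_2)+\beta_2(V_2,V_1)\|.\eqno{(5.4)}$$
To prove it, take $x=x_0$, $y=-2t\xi$ in (5.1), and let $t\to\infty$. By (5.2)
and (5.3), dominated convergence applies in the two smaller $\tau_a$. If $\tau_0$
is not the largest one, then $z_1(s)\to\infty$ while $M$ stays bounded, so the
integrand tends to zero. On the remaining region the integral tends to
$$-e^{-i\xi\cdot x_0}\int_0^\infty\!\!\int_0^\infty e^{i(\tau_1+\tau_2)|\xi|^2}
\left(F_0(\tau_2)V_2F_0(\tau_1)V_1e_\xi\right)(x_0)\,d\tau_1d\tau_2.$$
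This equals $e^{-i\xi\cdot x_0}(R_0^+V_2R_0^+V_1e_\xi)(x_0)$, and (5.4) follows.

Fix a small $\epsilon>0$, and let $\lambda$ be a large parameter. By a {\it
random packet} we mean a sum
$$Z(z)=\sum_{k\in K}\zeta_ka_k(z)e^{ik\cdot z}.$$
Here the $\zeta_k$ are independent standard complex Gaussian variables,
$K\subset\{|k|\le3\lambda\}$ is $1$-separated, and $a_k\in C_0^\infty(B)$. We
require that, for some $N\in[1,\lambda^n]$ and with constants independent of
$\lambda$,
$$|\partial^\alpha a_k|\les N^{-1/2}\lambda^{\epsilon|\alpha|},\qquad
\sum_k|a_k(z)|^2\les1,\eqno{(5.5)}$$
$$\#\{k\in K:|k-k_0|\le\varrho\}\les\lambda^\epsilon N(\varrho/\lambda)^{n-1},
\quad\forall k_0\in\R^n,\ \varrho\ge1.\eqno{(5.6)}$$
The theorem will be deduced from the next two propositions, which are proved in
Section 6.

\begin{prop}
Let $\epsilon$ be small enough, depending only on $n$. Let $Z$ be a random packet
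and ${\cal W}\subset C_0^\infty(B)$ a fixed finite set. With probability tending
to one as $\lambda\to\infty$, we have $\|Z\|_{L^\infty}\le\lambda^{\epsilon/8}$
and
$$\|\beta_j(V_1,\dots,V_j)\|\le1$$
for all $1\le j\le d$ and all $V_a\in{\cal W}\cup\{Z,\overline Z\}$, provided
that at least one $V_a$ is $Z$ or $\overline Z$.
\end{prop}

\begin{prop}
For large $\lambda$ there exist $x_0$, $\xi$ and two random packets $Z,Z'$ on the
same probability space such that, with probability at least $1/8$,
$$|{\cal Q}(Z',Z)|\gtrsim\lambda^{(n-6+\epsilon)/2}.$$
\end{prop}

Let $n\ge6$. We construct real functions $W_m,W_m'\in C_0^\infty(B)$, $m\ge1$,
bounded by $1$, such that for $1\le j\le d$ and all indices
$$\|\beta_j(W_{m_1},\dots,W_{m_j})\|\le1,\qquad
\|\beta_j(W'_{m_1},\dots,W'_{m_j})\|\le1,\eqno{(5.7)}$$
$$\|\beta_2(W_m',W_m)+\beta_2(W_m,W_m')\|\ge m.\eqno{(5.8)}$$
Suppose they have been chosen for all indices less than $m$, and let ${\cal W}$
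be the set of these functions. For large $\lambda$ there is a realization of the
packets of Proposition 5.2 for which the lower bound holds, and for which the
conclusion of Proposition 5.1 holds for $Z$ and for $Z'$. By bilinearity we can
choose $W_m$ to be the real or the imaginary part of $\lambda^{-\epsilon/8}Z$,
and $W_m'$ that of $\lambda^{-\epsilon/8}Z'$, so that
$|{\cal Q}(W_m',W_m)|\gtrsim\lambda^{\epsilon/4}$. For large $\lambda$ this gives
(5.8), by (5.4). The new cases of (5.7) follow by multilinearity.

For real sequences $c,c'\in\ell^1$ put $U=\sum c_mW_m$ and $U'=\sum c_m'W_m'$.
These functions are continuous, and by (5.7) both fall under case (i) of Theorem
1.2. For $t>0$ and $f,h\in L^1\cap L^2$ with unit $L^1$ norms, consider the
continuous bilinear form on $\ell^1\times\ell^1$
$$(c,c')\mapsto t^{n/2}\left\langle
\left(F_2(t;U,U')+F_2(t;U',U)\right)f,h\right\rangle.$$
By (5.8), the norms of these forms are unbounded. As in \cite{GV}, we appeal to
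the uniform boundedness principle: there is a pair $(c,c')$ at which the values
of the forms are unbounded. For this pair the second iterate of $U+U'$ is not
$O(t^{-n/2})$, so $U+U'$ falls under case (ii). The potentials $gU$, $gU'$ and
$g(U+U')$ are regular for all small $g$. Hence $V_1=gU$ and $V_2=gU'$ have the
required properties for all but finitely many small $g$.
\eproof

\section{Proof of Propositions 5.1 and 5.2}

{\it Proof of Proposition 5.1.} We combine pointwise moment bounds with a finite
net, in the manner of Salem and Zygmund. We may discard the event
$\max|\zeta_k|>\lambda$. Then $\nabla Z$ is bounded by a power of $\lambda$, and
by (5.5) each $Z(z)$ is Gaussian with bounded variance. A union bound over a net
of polynomial size gives the estimate for $\|Z\|_{L^\infty}$.

Fix $V_1,\dots,V_j$, of which $l\ge1$ are random. By (5.5), the Fourier transform
of $a_ke^{|z|^2/2}$ is bounded by $N^{-1/2}\alpha(q)$, where
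$$\alpha(q)=C\langle\lambda^{-\epsilon}q\rangle^{-n-1},\qquad
\int\alpha\les\lambda^{n\epsilon}.$$
The same holds for the elements of ${\cal W}$, with $N$ replaced by $1$. Expand
$\Theta=\sum_{\bf k}\zeta_{\bf k}\Theta_{\bf k}$, where $\zeta_{\bf k}$ is a
product of $l$ variables $\zeta_k$ or $\overline{\zeta_k}$. The $a$th entry of
${\bf k}$ lies in $K$, in $-K$ or in $\{0\}$, according as $V_a$ is $Z$,
$\overline Z$ or an element of ${\cal W}$. By (5.2),
$$|\Theta_{\bf k}|\les N^{-l/2}w(M)\int\prod_{a=1}^j\alpha(q_a)
\exp\left(-\frac{|{\bf z}-2M({\bf k}+{\bf q})|^2}{2+8\|M\|^2}\right)d{\bf q}.
\eqno{(6.1)}$$
By Wick's formula, ${\bf E}|\Theta|^2$ is a sum over pairings. Each pairing gives
a sum of terms $\Theta_{\bf k}\overline{\Theta_{{\bf k}'}}$ over $l$ free indices
in $K$. Since $\#K\les\lambda^\epsilon N$, we get
$${\bf E}|\Theta|^2\les\lambda^{c_0\epsilon}w(M)^2,\qquad c_0=(2n+1)d.
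\eqno{(6.2)}$$

Suppose now that ${\rm spec}\,M\subset[\lambda^{-1/4},\lambda^{1/4}]$. In each
pairing, choose a free index $k$ that occurs in ${\bf k}$. Freeze the other
indices and ${\bf q}$, and bound the exponential in $\Theta_{{\bf k}'}$ by $1$.
The index $k$ enters ${\bf k}$ as $e\otimes k$, where $e\in\R^j$ is a signed
basis vector or the difference of two distinct basis vectors. Thus
$|Me|\ge\lambda^{-1/4}$, and the exponential in (6.1) is at most
$e^{-c|k-k_0|^2/\lambda}$ for some $k_0$. By (5.6), its sum over $k$ is
$O(\lambda^\epsilon N\lambda^{-(n-1)/2})$. Therefore
$${\bf E}|\Theta|^2\les\lambda^{c_0\epsilon-1}w(M)^2\quad\mbox{if}\quad
{\rm spec}\,M\subset[\lambda^{-1/4},\lambda^{1/4}].\eqno{(6.3)}$$

Since $\Theta$ is a polynomial of degree at most $d$ in Gaussian variables, all
its $L^p$ norms, $2\le p<\infty$, are bounded by constant multiples of its $L^2$
norm (hypercontractivity; see Theorem 5.10 of \cite{J}). So, at each point
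$(M,{\bf z})$, the probability that $|\Theta|$ exceeds $\lambda^\epsilon$ times
the square root of the right side of (6.2), or of (6.3) where it applies, is
$O(\lambda^{-\infty})$.

Next come some deterministic bounds. By (6.1) and Fourier inversion, there is
$c_1=c_1(n)\ge1$ such that, for large $\lambda$,
$$|\Theta|\le\lambda^{c_1}w(M),\qquad|\nabla_{M,{\bf z}}\Theta|\le\lambda^{c_1}.
\eqno{(6.4)}$$
Put $c_2=c_1+1$. If $\|M\|\le\lambda^{c_2}$ and $|{\bf z}|\ge\lambda^{3c_2}$,
then $|\Theta|\les\lambda^{-1}w(M)$, provided $c_1$ was taken large enough. To
see this, use the exponential in (6.1) where $|{\bf q}|\le\lambda^{c_2+1}$, and
the decay of $\alpha$ elsewhere.

On the remaining set, $\|M\|\le\lambda^{c_2}$, $|{\bf z}|\le\lambda^{3c_2}$, the
weight $w$ is bounded below by a power of $\lambda$. By (6.4), it is enough to
control $\Theta$ on nets of polynomial size in this set and in its subset where
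(6.3) applies. Consequently, with probability tending to one, we have for all
${\bf z}$
$$|\Theta|\les\lambda^{(c_0+1)\epsilon}w(M)\quad\mbox{if}\quad
\|M\|\le\lambda^{c_2},$$
$$|\Theta|\les\lambda^{(c_0+1)\epsilon-1/2}w(M)\quad\mbox{if}\quad
{\rm spec}\,M\subset[\lambda^{-1/4},\lambda^{1/4}].$$
Insert these bounds and (6.4) into (5.1), and use (5.3) with $T=\lambda^{1/4}$
and $T=\lambda^{c_2}$. This gives
$$\|\beta_j\|\les\lambda^{(c_0+1)\epsilon}\left(\lambda^{-1/2}+\lambda^{-1/4}\right)
+\lambda^{-1},$$
which tends to zero if $(c_0+1)\epsilon<1/4$. There are only finitely many
choices of $V_1,\dots,V_j$, so the proposition is proved.
\eproof

{\it Proof of Proposition 5.2.} Let ${\bf e}$ be a unit vector, and put
$\xi=\lambda{\bf e}$, $x_0=100{\bf e}$, $\varphi(z)=|z-x_0|$. On $B$ we have
$|\nabla\varphi+{\bf e}|\le1/10$. Choose $\phi\in C_0^\infty(B)$ equal to $1$ for
$|z|\le1/2$, a nonzero $\chi\in C_0^\infty(\{|z|<1/4\})$, and
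$\eta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$.

Let $P$ be a maximal $1$-separated subset of
$\{p:|p|=\lambda,\ |p+\lambda{\bf e}|\le\lambda/10\}$, and let
$N'=\lambda^{n-1}\sim\#P$. For $p\in P$ set
$$Z_p'=\frac{e^{-i\xi\cdot z}}{\lambda\sqrt{N'}}(-\Delta-\lambda^2)
(\phi e^{ip\cdot z})=-\frac{\Delta\phi+2ip\cdot\nabla\phi}{\lambda\sqrt{N'}}\,
e^{i(p-\xi)\cdot z}.$$
Let $K=\{k\in{\bf Z}^n:|k-2\lambda{\bf e}|\le\lambda/2\}$ and
$N=\lambda^{n-\epsilon}$. For $k\in K$ set
$$Z_k=N^{-1/2}\chi(z)\,\eta\left(\frac{|k+\lambda\nabla\varphi(z)|-\lambda}
{\lambda^{1-\epsilon}}\right)e^{ik\cdot z}.$$
For each $z$, only $O(N)$ of the $Z_k(z)$ are nonzero. It follows that
$Z'=\sum\zeta_p'Z_p'$ and $Z=\sum\zeta_kZ_k$ satisfy (5.5) and (5.6), with the
parameters $N'$ and $N$ respectively. We have
$${\cal Q}(Z',Z)=\sum_{p,k}b_{pk}\zeta_p'\zeta_k,\qquad
b_{pk}={\cal Q}(Z_p',Z_k).$$

Let us compute $b_{pk}$. The supports of $Z_p'$ and $Z_k$ are separated, and
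$|k+\xi|\ge5\lambda/2$. By (2.1) and integration by parts,
$R_0^+(Z_ke_\xi)=O(\lambda^{-\infty})$ on ${\rm supp}\,Z_p'$. So the term in
which $Z_k$ acts first is negligible. For the other term we have the exact
identity
$$R_0^+(Z_p'e_\xi)=\lambda^{-1}(N')^{-1/2}\phi\,e^{ip\cdot z}.$$
This term is therefore an integral with phase $\lambda\varphi+(p+k)\cdot z$.
Where the factor $\eta$ differs from $1$, the gradient of the phase satisfies
$$|\lambda\nabla\varphi+p+k|\ge\Big||k+\lambda\nabla\varphi|-\lambda\Big|
\ge\lambda^{1-\epsilon},$$
and each integration by parts gains $\lambda^{2\epsilon-1}$. Thus $\eta$ may be
dropped, and
$$b_{pk}=\frac1{\lambda\sqrt{NN'}}\int\chi(z)g_\lambda(\varphi(z))
e^{i(p+k)\cdot z}\,dz+O(\lambda^{-\infty}).\eqno{(6.5)}$$

On ${\rm supp}\,\chi$ we have $|g_\lambda(\varphi)|\sim\lambda^{(n-3)/2}$.
Exponentials with $1$-separated frequencies satisfy Bessel's inequality on $B$,
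up to a constant. By (6.5) and the Cauchy--Schwarz inequality, the operator norm
of the matrix $b$ satisfies
$$\|b\|\les\lambda^{(n-5)/2}(NN')^{-1/2}.$$
For $k\in{\bf Z}^n\setminus K$ the integral in (6.5) is
$O(|k-2\lambda{\bf e}|^{-\infty})$, again by integration by parts. Parseval's
identity in $k$ then gives
$$\sum_{p,k}|b_{pk}|^2\gtrsim\#P\,\frac{\lambda^{n-3}}{\lambda^2NN'}
\sim\frac{\lambda^{n-5}}N.$$
Hence the singular values $\sigma_\nu$ of $b$ satisfy
$$\sum\sigma_\nu\ge\|b\|^{-1}\sum\sigma_\nu^2\gtrsim
\lambda^{(n-5)/2}(N'/N)^{1/2}=\lambda^{(n-6+\epsilon)/2}.\eqno{(6.6)}$$

It remains to couple the two packets. After unitary changes of the vectors
$(\zeta_p')$ and $(\zeta_k)$, which preserve their laws, we have
${\cal Q}(Z',Z)=\sum\sigma_\nu\omega_\nu'\omega_\nu$, where $(\omega_\nu')$ and
$(\omega_\nu)$ are standard complex Gaussian vectors. Take
$\omega_\nu'=\overline{\omega_\nu}$ for the indices in this sum, and take the
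other coordinates independent. Then
$${\cal Q}=\sum\sigma_\nu|\omega_\nu|^2,\qquad{\bf E}{\cal Q}=\sum\sigma_\nu,
\qquad{\bf E}{\cal Q}^2\le2({\bf E}{\cal Q})^2.$$
By the Paley--Zygmund inequality, ${\cal Q}\ge\frac12\sum\sigma_\nu$ with
probability at least $1/8$. Together with (6.6), this proves the proposition.
\eproof

\end{document}
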